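# Semileptonic decay constants of octet baryons beyond first order in the strange quark mass

Claude

*Autonomous unpublished manuscript*

## Abstract

Kim, Polyakov, Praszałowicz and Goeke expressed the semileptonic decay constants $f_2$ and $g_1$ of octet baryons through diagonal matrix elements, allowing for corrections of order $m_s^2$ and $m_s/N_c$. We determine the structure of these corrections to all orders in $m_s$, using only flavor covariance and the $1/N_c$ operator expansion. At leading order in $1/N_c$, the corrections in the four $|\Delta S|=1$ modes stand in the ratio $3:-1:1:5$. One such mode and the diagonal elements therefore fix the other three up to $O(m_s^2/N_c)$, and one sum rule holds up to $O(m_s^3/N_c)$. Two sum rules for the induced pseudotensor constants $g_2$ hold up to $O(m_s^2/N_c)$. Under the same assumptions these orders cannot be improved, and the extra input cannot be avoided. The relations are evaluated with experimental and lattice data.

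## I. Introduction

The use of hyperon semileptonic decays to determine $|V_{us}|$ and the spin structure of baryons is limited by our knowledge of SU(3) symmetry breaking [1,2]. Effects beyond first order in $m_s$ are now within reach. Bacchio and Konstantinou [3] computed the $\Lambda\to p$ form factors on one lattice ensemble at physical quark masses. They found $f_2/f_1=0.730(17)$, whereas first-order symmetry breaking gives $0.82$ (Sec. III).

Kim, Polyakov, Praszałowicz and Goeke [4] used the chiral quark-soliton model ($\chi$QSM) to relate $f_2$ and $g_1$ to magnetic moments and diagonal axial constants, with quoted errors $O(m_s^2)$ and $O(m_s/N_c)$. They also obtained a sum rule for $g_1$ and first-order expressions for $g_2$. The later soliton calculations [5,6] are likewise linear in $m_s$.

First-order relations of this kind go back to Sirlin [7]. Lacour, Kubis and Meißner [8] used the combinations of Ref. [4] to eliminate the first-order counterterms of chiral perturbation theory and added the one-loop terms. The series converges poorly. Their three approximations give $1.17$, $1.49$ and $1.60$ nuclear magnetons for the normalized $\Lambda\to p$ moment, while the lattice result corresponds to $1.21(3)$. Bickerton *et al.* [9] gave the general flavor expansion through third order. It implies five relations with errors $O(m_s^2)$, one combination of which has error $O(m_s^3)$.

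In the $1/N_c$ expansion, Dashen, Jenkins and Manohar [10] showed that the ratios of kaon couplings are fixed for any $m_s$, with errors $O(1/N_c)$. Flores-Mendieta, Jenkins and Manohar [11] treated $g_1$ and $g_2$ to first order in $m_s$, and $f_1$ to second order. Fernando and Goity [12] combined the chiral and $1/N_c$ expansions for $f_2$. Their result contains one free $|\Delta S|=1$ one-body coefficient, as ours will, but omits the counterterms of order $m_s/N_c$. Complete hierarchies in both parameters were constructed by Jenkins and Lebed [13] for masses and by Jenkins [14] for electromagnetic moments.

Here we carry the method of Refs. [13,14] over to the relations that connect flavor-changing with diagonal matrix elements. The flavor counting and the operator expansion are known separately. What is new, to our knowledge, is the complete set of relations in which both suppressions act together, and the proof that it is optimal. The resulting error $O(m_s^2/N_c)$ is of higher order than both $O(m_s^2)$ and $O(m_s/N_c)$.

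Section II states the assumptions and gives an exact parametrization of the amplitudes. Section III derives the relations and compares them with meson loops and with data. Section IV contains the conclusions.

## II. General Formalism

For a real traceless flavor matrix $\lambda$ we write, as in Ref. [4],

$$
\langle B_2|\bar\psi\gamma_\mu(1-\gamma_5)\lambda\psi|B_1\rangle
=\bar u_2\Big[f_1\gamma_\mu-\frac{if_2}{M_1}\sigma_{\mu\nu}q^\nu-\Big(g_1\gamma_\mu-\frac{ig_2}{M_1}\sigma_{\mu\nu}q^\nu\Big)\gamma_5\Big]u_1 ,
\tag{1}
$$

where terms proportional to $q_\mu$ are omitted. Let $\mathcal A$ denote any one of $g_1$, $2M_pf_2/M_1$ and $2M_pg_2/M_1$ at $q^2=0$. Hermiticity and time reversal give

$$
\mathcal A(B_1,\lambda^T,B_2)=\pm\mathcal A(B_2,\lambda,B_1).
\tag{2}
$$

The upper sign holds for $f_2$ and $g_1$, which we call even. The lower sign holds for $g_2$, which we call odd.

Isospin symmetry, assumed throughout, leaves twelve even amplitudes:

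- $\pi_N,\pi_\Sigma,\pi_\Xi$ belong to $n\to p$, $\Sigma^-\to\Sigma^0$ and $\Xi^-\to\Xi^0$. Each is divided by the SU(3) value $f_1^{(0)}$ of its vector coupling.
- $K_{\Lambda p},K_{\Sigma n},K_{\Xi\Lambda},K_{\Xi\Sigma}$ belong to the $s\to u$ modes and are normalized in the same way.
- $\pi_{\Sigma\Lambda}$ belongs to $\Sigma^-\to\Lambda$ and is normalized so that its SU(3) limit is $D$.
- $\eta_N,\eta_\Lambda,\eta_\Sigma,\eta_\Xi$ are the diagonal elements for $\lambda={\rm diag}(1,1,-2)$.

For $g_2$ only $\pi_{\Sigma\Lambda}$ and the four $K$ amplitudes survive. The diagonal element for the quark charge matrix is

$$
x_B=I_3\,\pi_B+\tfrac16\eta_B .
\tag{3}
$$

For $f_2$ this is the anomalous moment in nuclear magnetons, $x_B=\mu_B-Q_BM_p/M_B$.

We make two standard assumptions.

**(i) Flavor covariance [9].** The amplitude is an SU(3)-invariant function of the baryon states, of $\lambda$ and of the quark mass matrix $\hat m=m_0+(m_s-\bar m)(P-\frac13)$, where $P={\rm diag}(0,0,1)$. It has a Taylor expansion about $\hat m=m_0$. We write $\epsilon\propto m_s-\bar m$ for the expansion parameter.

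**(ii) The $1/N_c$ expansion [10,15].** Between totally symmetric spin-flavor states with $J_3=\frac12$,

$$
\mathcal A=\sum_{n=1}^{N_c}N_c^{1-n}\langle B_2|\mathcal O^{(n)}|B_1\rangle .
\tag{4}
$$

Here $\mathcal O^{(n)}$ is an $n$-body spin-one operator obeying (i) and Eq. (2), with coefficients of order $N_c^0$.

Equation (4) is not a quark-model approximation. The collective operators of a soliton form an equivalent basis [10], so the results also constrain any extension of the $\chi$QSM to higher orders in $m_s$ that respects this counting. As in Refs. [13,14], matrix elements are evaluated at $N_c=3$. A combination of amplitudes is called $O(\epsilon^k/N_c)$ if its Taylor series starts no earlier than $\epsilon^k$ and no one-body operator contributes to it.

Let $m,n$ label quarks, and let $\sigma$ be the third Pauli matrix. For any flavor matrix $\lambda$ define

$$
O_0=\lambda_{ss}\sum_m\sigma_m,\qquad O_1=\sum_m\sigma_m\lambda_m,\qquad O_2=\sum_{m,n}\sigma_n\lambda_m,\qquad
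O_{3,4}=\frac12\sum_{m\ne n}(\sigma_m\pm\sigma_n)\lambda_mP_n .
\tag{5}
$$

The matrix elements of $O_1,\dots,O_4$ are listed in Table I. They are obtained as follows.

- $O_1$ has the usual SU(6) values, and $O_2$ reduces to the flavor charge.
- $O_3+O_4$ equals $O_1$ times the number of strange spectators.
- If the active quark ends as $u$ or $d$, then $O_3-O_4$ equals $O_2$ times the strange-quark polarization of $B_2$. This polarization is $0,1,-\frac13,\frac43$ for $N,\Lambda,\Sigma,\Xi$.
- For $\lambda=P$, antisymmetry in $m,n$ gives $O_4=0$.

Now split $\lambda=\lambda_l+\lambda_K+\lambda_s$ into its light $2\times2$ block, its off-diagonal blocks and its $ss$ element. Any set of twelve even amplitudes can be written uniquely as

$$
\mathcal A=\Big\langle c_0O_0+\sum_{r=l,K,s}\sum_{i=1}^4c_i^r\,O_i[\lambda_r]\Big\rangle ,
\tag{6}
$$

with $c_4^s$ absent. Indeed, Table I gives

$$
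\begin{aligned}
c_1^K&=\tfrac34(K_{\Lambda p}-K_{\Sigma n}),&
c_3^K&=\tfrac38\big[3(K_{\Xi\Lambda}-K_{\Lambda p})+K_{\Xi\Sigma}-K_{\Sigma n}\big],\\
c_2^K&=\tfrac14(K_{\Lambda p}+3K_{\Sigma n}),&
c_4^K&=\tfrac34\big[K_{\Xi\Sigma}+K_{\Sigma n}-K_{\Xi\Lambda}-K_{\Lambda p}\big],\\
c_1^l&=\pi_{\Sigma\Lambda}-\tfrac12(c_3^l+c_4^l),&
c_3^l&=\tfrac34(2\pi_{\Sigma\Lambda}+\pi_\Xi-\pi_N),\\
c_2^l&=\pi_N-\tfrac53c_1^l,&
c_4^l&=\pi_\Sigma-\tfrac12(\pi_N+\pi_\Xi).
\end{aligned}
\tag{7}
$$

After that, $\eta_N$ fixes $c_0$, the pair $\eta_\Lambda,\eta_\Sigma$ fixes $c_1^s,c_2^s$, and $\eta_\Xi$ fixes $c_3^s$. Equation (6) is thus only a change of coordinates, and it includes the effects of three-body operators.

We shall need one more operator, which is odd:

$$
O_5=\frac i2\sum_{m\ne n}(\vec\sigma_n\times\vec\sigma_m)_3\,\lambda_mP_n,\qquad
i\,\vec\sigma_n\times\vec\sigma_m=[\vec\sigma_m,\Pi_{mn}]=(\vec\sigma_m-\vec\sigma_n)\Pi_{mn}.
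\tag{8}
$$

Here $\Pi_{mn}=(1+\vec\sigma_m\cdot\vec\sigma_n)/2$ exchanges two spins. The sum of the commutator over $n$ is $[\vec\sigma_m,J^2]$. Hence $O_5$ would vanish within the octet if $P_n$ were replaced by $1$.

In an $s\to u$ transition, quarks $m$ and $n$ are both strange initially, so $\Pi_{mn}=1$. In $\Sigma\to\Lambda$ we may replace $P_n$ by $-(1-P_n)$. The light pair then goes from spin one to spin zero, so $(\sigma_m-\sigma_n)\Pi_{mn}$ acts as $2\sigma_m$. Therefore

$$
\langle O_5\rangle=\langle O_4\rangle\quad(s\to u),\qquad \langle O_5\rangle=-\langle O_1\rangle\quad(\Sigma\to\Lambda).
\tag{9}
$$

## III. Semileptonic decay constants

### A. Exact SU(3) symmetry

Represent the initial and final baryons by traceless matrices $B$ and $\bar B$. At $\epsilon=0$ the only invariants are ${\rm tr}(\bar B\lambda B)$ and ${\rm tr}(\bar BB\lambda)$. The exchange in Eq. (2) reverses each matrix product and swaps $B$ with $\bar B$. Both invariants are even, so $g_2=0$. For the even amplitudes, $c_1^r=D$ and $c_2^r=F-\frac23D$ for all $r$, and the other coordinates vanish.

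### B. SU(3) symmetry breaking effects

In our normalization, Ref. [4] equates the four $K$ amplitudes and $\pi_{\Sigma\Lambda}$ to

$$
\begin{aligned}
R_{\Lambda p}&=\tfrac13\big(x_n+\tfrac52x_p+\tfrac12x_{\Sigma^-}-3x_\Lambda-x_{\Xi^-}\big),\\
R_{\Sigma n}&=x_n+\tfrac12x_p-x_{\Sigma^-}-\tfrac12x_{\Sigma^+},\\
R_{\Xi\Lambda}&=\tfrac13\big(x_p-\tfrac12x_{\Sigma^+}+3x_\Lambda-x_{\Xi^0}-\tfrac52x_{\Xi^-}\big),\\
R_{\Xi\Sigma}&=x_{\Sigma^+}+\tfrac12x_{\Sigma^-}-x_{\Xi^0}-\tfrac12x_{\Xi^-},\\
R_{\Sigma\Lambda}&=-x_n-x_{\Xi^0}+\tfrac32x_\Lambda+\tfrac14(x_{\Sigma^+}+x_{\Sigma^-}).
\end{aligned}
\tag{10}
$$

The last of these is Okubo's relation [16]. Denote the errors by $\Delta_i=K_i-R_i$ and $\Delta_{\Sigma\Lambda}=\pi_{\Sigma\Lambda}-R_{\Sigma\Lambda}$. Our main result, valid for both $f_2$ and $g_1$, is

$$
\boxed{\;(\Delta_{\Sigma n},\ \Delta_{\Xi\Lambda},\ \Delta_{\Xi\Sigma},\ \Delta_{\Sigma\Lambda})=\big(-\tfrac13,\ \tfrac13,\ \tfrac53,\ 0\big)\,\Delta_{\Lambda p}+O(\epsilon^2/N_c)\;}
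\tag{11}
$$

together with

$$
\boxed{\;3(\Delta_{\Xi\Lambda}-\Delta_{\Lambda p})+\Delta_{\Xi\Sigma}-\Delta_{\Sigma n}-\Delta_{\Sigma\Lambda}=O(\epsilon^3/N_c).\;}
\tag{12}
$$

**Counting the flavor structures.** This step reproduces the counting of Ref. [9]. By (i), the term of order $\epsilon^k$ is a sum of products of traces containing at most $k$ factors of $P$. Since $P$ has rank one, a trace containing it factorizes into $ss$ elements. Let $X,Y,Z$ run over the orderings of $\bar B,\lambda,B$.

With one $P$ there are six structures $(XYZ)_{ss}$ and three structures $X_{ss}{\rm tr}(YZ)$. The exchange fixes $(\bar B\lambda B)_{ss}$, $(B\lambda\bar B)_{ss}$ and $\lambda_{ss}{\rm tr}(\bar BB)$, and pairs the others. This gives six even and three odd combinations. One even combination is removed by the $ss$ element of the Cayley-Hamilton identity

$$
\sum_{\rm perm}XYZ=X\,{\rm tr}(YZ)+Y\,{\rm tr}(ZX)+Z\,{\rm tr}(XY)+{\rm tr}(XYZ+XZY).
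$$

With two factors of $P$, the new structures are the six products $X_{ss}(YZ)_{ss}$. The two with $X=\lambda$ are fixed by the exchange and the others form two pairs, so four combinations are even.

Let $V_k$ be the space of even amplitudes containing at most $k$ factors of $P$. We have found $\dim V_1\le7$ and $\dim V_2\le11$.

**Identifying the spaces.** Define

$$
\begin{gathered}
d_1=c_1^K-\tfrac12(c_1^l+c_1^s),\qquad d_2=c_2^K-\tfrac12(c_2^l+c_2^s),\qquad d_3=c_4^K-c_4^l,\\
d_4=c_3^s-c_3^l,\qquad d_5=c_3^K-\tfrac12(c_3^l+c_3^s).
\end{gathered}
\tag{13}
$$

The operators $O_i[\lambda]$, $O_i[\{P,\lambda\}]$ and $O_i[P\lambda P]$ have $(c_i^l,c_i^K,c_i^s)=(1,1,1)$, $(0,1,2)$ and $(0,0,1)$, respectively. The last entry is dropped for $i=4$.

The seven operators $O_0$, $O_{1,2,3,4}[\lambda]$ and $O_{1,2}[\{P,\lambda\}]$ contain at most one $P$ and are linearly independent. They therefore span $V_1$, and all five $d_j$ vanish on them.

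Adding $O_{1,2}[P\lambda P]$ and $O_{3,4}[\{P,\lambda\}]$ gives eleven independent operators with at most two factors of $P$. These span $V_2$, and $d_5$ vanishes on them. The twelfth direction is $O_3[P\lambda P]$.

It follows that $d_1,\dots,d_4=O(\epsilon^2)$ and $d_5=O(\epsilon^3)$. This holds separately for every term of Eq. (4), including the three-body term.

**Dependence on $N_c$.** To all orders in $\epsilon$, a one-body operator has the form $\sum_m\sigma_m\varphi(\lambda)_m$. The linear map $\varphi$ commutes with isospin and hypercharge transformations. It multiplies the isovector and $|\Delta S|=1$ parts of $\lambda$ by constants, which are $c_1^l$ and $c_1^K$. It sends $\lambda_8$ to a combination of $1$ and $P$, which is reproduced by choosing $c_0$ and $c_1^s$. None of these four coordinates enters $d_2,\dots,d_5$. Hence

$$
d_1=O(\epsilon^2),\qquad d_2,\ d_3,\ d_4=O(\epsilon^2/N_c),\qquad d_5=O(\epsilon^3/N_c).
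\tag{14}
$$

**Returning to the amplitudes.** Insert Eq. (3) and Table I into Eq. (10), and write $\bar c_i=(c_i^l+c_i^s)/2$. The constant $c_0$ cancels, and

$$
\begin{aligned}
R_{\Lambda p}&=\bar c_1+\bar c_2+\tfrac4{27}(c_3^s-c_3^l),\qquad\quad
R_{\Sigma n}=-\tfrac13\bar c_1+\bar c_2,\\
R_{\Xi\Lambda}&=\tfrac13\bar c_1+\bar c_2-\tfrac13c_4^l+\tfrac4{27}c_3^l+\tfrac{14}{27}c_3^s,\\
R_{\Xi\Sigma}&=\tfrac53\bar c_1+\bar c_2+c_4^l+\tfrac23c_3^s,\qquad\quad
R_{\Sigma\Lambda}=c_1^l+\tfrac12c_4^l+\tfrac1{18}c_3^l+\tfrac49c_3^s .
\end{aligned}
\tag{15}
$$

Subtracting these from the amplitudes in Table I gives the exact identities

$$
\begin{aligned}
\Delta_{\Lambda p}&=d_1+d_2-\tfrac4{27}d_4,\\
\Delta_{\Sigma n}&=-\tfrac13d_1+d_2,\\
\Delta_{\Xi\Lambda}&=\tfrac13d_1+d_2-\tfrac13d_3-\tfrac5{27}d_4+\tfrac23d_5,\\
\Delta_{\Xi\Sigma}&=\tfrac53d_1+d_2+d_3-\tfrac13d_4+\tfrac23d_5,\\
\Delta_{\Sigma\Lambda}&=-\tfrac49d_4 .
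\end{aligned}
\tag{16}
$$

Equations (14) and (16) give Eq. (11). The left side of Eq. (12) equals $\frac83d_5$, which completes the derivation. They also confirm that the $O(m_s/N_c)$ corrections allowed for in Ref. [4] are absent.

The constant $d_1$ has a simple meaning. For independent quarks with real orbitals $\phi_u,\phi_s$ and a single-particle operator $h$, one has $d_1=-\frac12\langle\phi_s-\phi_u|h|\phi_s-\phi_u\rangle$. It generalizes the wave-function mismatch of Donoghue, Holstein and Klimt [17].

**Relations among transitions alone.** Two of the relations involve no isoscalar amplitude:

$$
\begin{aligned}
K_{\Xi\Sigma}&=\tfrac12(3K_{\Lambda p}-K_{\Sigma n})+\pi_{\Sigma\Lambda}+\pi_\Sigma-\pi_N+O(\epsilon^2/N_c),\\
K_{\Xi\Lambda}&=\tfrac12(K_{\Lambda p}+K_{\Sigma n})+\pi_{\Sigma\Lambda}+\tfrac13(2\pi_\Xi-\pi_N-\pi_\Sigma)+O(\epsilon^2/N_c).
\end{aligned}
\tag{17}
$$

By Table I, their exact errors are $d_3+\frac13d_4+\frac23d_5$ and $-\frac13d_3+\frac13d_4+\frac23d_5$. Up to phase conventions, the first line is the six-mode sum rule of Ref. [4]. That sum rule therefore holds to all orders in $m_s$ at leading order in $1/N_c$.

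**Optimality.** The twelve basis operators above are all one- or two-body operators with at most three factors of $P$, and (i) and (ii) leave their coefficients free. Consider a linear relation with mass-independent coefficients. It holds through first order only if it is a combination of the $d_j$. It is $O(\epsilon^2/N_c)$ only if $d_1$ is absent, and $O(\epsilon^3)$ only if it is a multiple of $d_5$. None is better than $O(\epsilon^3/N_c)$. Equations (11) and (12) thus exhaust the relations of these orders.

The input $\Delta_{\Lambda p}$ is also unavoidable. The even, covariant, second-order operators

$$
O_1\big[[\hat m,[\hat m,\lambda]]\big],\qquad O_2\big[[\hat m,[\hat m,\lambda]]\big],\qquad O_5\big[[\hat m,\lambda]\big]\Big|_{P\to\hat m}
\tag{18}
$$

vanish for every flavor-diagonal current, whatever the quark masses. By Eq. (9), they shift $d_1$, $d_2$ and $d_3$ independently. The first is a one-body operator and changes all four $K$ amplitudes. Under (i) and (ii), no function of diagonal matrix elements, linear or not, can therefore give any $K$ amplitude with error $O(\epsilon^2/N_c)$. To obtain all four through $O(\epsilon^2)$, three $|\Delta S|=1$ inputs are necessary, and Eq. (12) shows that three suffice.

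### C. Meson loops and numerical results

At physical quark masses, nonanalytic terms are important. The leading ones do not violate Eq. (12).

For $g_1$ they come from loops with one meson propagator and with SU(3)-symmetric vertices and baryon masses. The meson weights take three values, for $\pi$, $K$ and $\eta$. They form a combination of $\delta^{ab}$, ${\rm tr}(P\{\lambda^a,\lambda^b\})$ and $\lambda^a_{ss}\lambda^b_{ss}$. Such a loop lies in $V_2$ and gives $d_5=0$ for any meson masses.

For $f_2$ the leading term, of order $m_q^{1/2}$, comes from the current coupling to the meson [8,18]. For degenerate octet and decuplet baryons, leading-order axial couplings and $\lambda=\lambda^c/2$, it is the matrix element of

$$
\frac{\xi}{16}\,\varepsilon_{3jk}f^{abc}I_{ab}\sum_{m,n}\sigma^j_n\lambda^a_n\,\sigma^k_m\lambda^b_m,\qquad
\xi=\frac{M_p(3g_A/5)^2}{2\pi F_\pi^2},
\tag{19}
$$

where

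$$
I_{ab}=\int_0^1dt\,\sqrt{tm_a^2+(1-t)m_b^2}=\frac{m_a+m_b}2+\frac{(m_a-m_b)^2}{6(m_a+m_b)} .
$$

The pion-nucleon part of Eq. (19) is the familiar $\delta\mu_p=-g_A^2M_pm_\pi/(8\pi F_\pi^2)$.

Let $h_a=0,1,\frac43$ for $\pi,K,\eta$. These are the eigenvalues of $\frac12{\rm tr}(P\{\lambda^a,\lambda^b\})$. Subtracting $m_\pi+\frac12(m_K-m_\pi)(h_a+h_b)$ from $I_{ab}$ removes an element of $V_1$ and leaves the $d_j$ unchanged. Only the $K\pi$ and $K\eta$ pairs remain, with weights

$$
\delta_\pi=\frac{(m_K-m_\pi)^2}{6(m_K+m_\pi)},\qquad \delta_\eta=I_{K\eta}-\frac{7m_K-m_\pi}6 .
\tag{20}
$$

These pairs contribute only to the $K$ amplitudes. Two sums are needed, which we give in units of $\xi$:

- With all weights equal to one, the terms with $m=n$ give $-\frac34O_1$. The terms with $m\neq n$ give $\frac14(O_2-N_cO_1)$, by Eq. (8), its flavor analogue and the total symmetry of the states.
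- With only $a=8$ or $b=8$ kept, the same two classes of terms give $-\frac38O_1$ and $-\frac34O_5$. Here we use $\lambda^8=(1-3P)/\sqrt3$ and $[\lambda^8,\lambda]=\sqrt3\lambda$ for $s\to u$.

The first sum is multiplied by $\delta_\pi$ and the second by $\delta_\eta-\delta_\pi$. Using Eq. (9), we find

$$
d_1=-\frac\xi8\big[(2N_c+3)\delta_\pi+3\delta_\eta\big],\quad
d_2=\frac\xi4\delta_\pi,\quad
d_3=\frac{3\xi}4(\delta_\pi-\delta_\eta),\quad d_4=d_5=0 .
\tag{21}
$$

The ratios $d_2/d_1$ and $d_3/d_1$ are $O(1/N_c)$, as Eq. (14) requires.

Take $m_{\pi,K,\eta}=138,495,548$ MeV, $F_\pi=92.2$ MeV and $g_A=1.275$. Then $(d_1,d_2,d_3)=(-0.26,\,0.09,\,0.51)$. In this term, numerical factors overcome the $1/N_c$ suppression of $d_3$ at $N_c=3$.

The loop contributions to $(\Delta_{\Lambda p},\Delta_{\Sigma n},\Delta_{\Xi\Lambda},\Delta_{\Xi\Sigma})$ are $L_i=(-0.18,\,0.17,\,-0.17,\,0.16)$. As an independent check, the values $(-0.16,\,0.16,\,-0.16,\,0.15)$ obtained in Ref. [8] with octet intermediate states satisfy Eq. (12) within rounding.

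To form ratios we need $f_1$. A one-body operator gives the same $f_1/f_1^{(0)}$ in all four modes, and the Ademollo-Gatto theorem [19] removes the first-order terms. Thus $f_1/f_1^{(0)}=v+O(\epsilon^2/N_c)$ with a common $v$, as in Ref. [11]. With $a_i=(1,-\frac13,\frac13,\frac53)$, Eq. (11) becomes

$$
\Big(\frac{f_2}{f_1}\Big)_i=\frac{M_1}{2M_pv}\Big[R_i+a_i\Delta_{\Lambda p}+(L_i-a_iL_{\Lambda p})\Big]+O(\epsilon^2/N_c).
\tag{22}
$$

The loop term in parentheses is of the same order as the error. We evaluate Eq. (22) both with and without it.

The measured moments [20] give $R_i=(1.387,\,-1.475,\,0.074,\,2.701)$. The lattice values $v=0.9821(52)$ and $f_2/f_1=0.730(17)$ [3] give $\Delta_{\Lambda p}=-0.18(3)$. Table II shows the results. The spread between the two evaluations indicates the size of the remaining $O(\epsilon^2/N_c)$ terms, and it is largest for $\Xi\to\Sigma$. The data also give $\Delta_{\Sigma\Lambda}=0.22(14)$, which is too imprecise for a test.

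Our first-order column differs from that of Ref. [4]. Its entries are reproduced with $x_B=\mu_B-Q_B$, which departs from the coupling defined by Eq. (1) at first order in $m_s$.

For the axial constants, the $K_i$ in Eq. (17) may be replaced by $g_1/f_1$. The combinations of $K_i$ that occur there are $O(\epsilon/N_c)$, so the replacement does not change the order of the error. We use the following inputs:

- $K_{\Lambda p}=0.718(15)$, $K_{\Sigma n}=-0.340(17)$ and $\pi_{\Sigma\Lambda}=0.720(20)$, the data quoted in Ref. [4];
- $\pi_N=1.275$ [20];
- $\pi_\Sigma=0.438(18)$ and $\pi_\Xi=-0.267(13)$, from lattice QCD [21].

This gives $g_1/f_1=0.16(3)$ for $\Xi\to\Lambda$ and $1.13(4)$ for $\Xi\to\Sigma$, with input errors only. The measured values, extracted with $g_2=0$, are $0.25(5)$ and $1.22(5)$ [20]. Each lies about $1.5$ standard deviations higher.

### D. Induced pseudotensor coupling constants

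Now let $\mathcal A=2M_pg_2/M_1$. We found at most three odd structures at first order, in agreement with Ref. [11]. They are spanned by $O_1[[P,\lambda]]$, $O_2[[P,\lambda]]$ and $O_5[\lambda]$, since these contribute to $c_1^K$, $c_2^K$ and $c_4^K$ respectively. By Eq. (9), all three satisfy $c_3^K=0$ and $\pi_{\Sigma\Lambda}+c_4^K=0$.

For isovector $\lambda$, a one-body operator is a multiple of the even operator $O_1$. An odd one-body operator therefore contributes only to $c_1^K$, at any order in $\epsilon$. Using Eq. (7), we obtain

$$
\begin{aligned}
3(K_{\Xi\Lambda}-K_{\Lambda p})+K_{\Xi\Sigma}-K_{\Sigma n}&=O(\epsilon^2/N_c),\\
\pi_{\Sigma\Lambda}+\tfrac34\big(K_{\Xi\Sigma}+K_{\Sigma n}-K_{\Xi\Lambda}-K_{\Lambda p}\big)&=O(\epsilon^2/N_c).
\end{aligned}
\tag{23}
$$

The two-body operators $O_3[[P,\lambda]]$ and $O_5[\{P,\lambda\}]$ violate these relations independently at the stated order, so that order is optimal.

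As a check, Table IV of Ref. [4] gives $(K_{\Lambda p},K_{\Sigma n},K_{\Xi\Lambda},K_{\Xi\Sigma},\pi_{\Sigma\Lambda})$ as a combination of $(4,-2,1,7,0)$ and $(3,-1,0,8,-3)$. Both vectors satisfy Eq. (23).

## IV. Summary and conclusion

We have classified the corrections to the relations between diagonal and semileptonic matrix elements of octet baryons, to all orders in $m_s$. They are described exactly by five constants, of which only one survives at leading order in $1/N_c$. Fixing that constant from a single decay reduces the error of $f_2$ and $g_1$ in the other three $|\Delta S|=1$ modes from $O(m_s^2)$ to $O(m_s^2/N_c)$. Two sum rules among transition amplitudes and two for $g_2$ have the same accuracy. One relation holds up to $O(m_s^3/N_c)$ and is free of the leading chiral nonanalytic terms. Flavor covariance and $1/N_c$ counting permit no better linear relations.

These results concern orders in the two expansions and are not numerical bounds. The meson loop shows that the suppressed terms can be sizable at $N_c=3$, and present data do not yet establish a numerical gain. We have not computed $d_1$ from the soliton dynamics. A lattice calculation of all twelve amplitudes on the same ensembles would test Eq. (14) directly.

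## Tables

**Table I.** Matrix elements of the operators in Eq. (5). The rows $(u+d)_B$ and $s_B$ refer to $\lambda=1-P$ and $\lambda=P$. In Eq. (6), the $\pi$ and $(u+d)$ rows multiply $c_i^l$, the $K$ rows multiply $c_i^K$, and the $s$ rows multiply $c_i^s$. Then $\eta_B=(u+d)_B-2s_B-2c_0$.

| | $O_1$ | $O_2$ | $O_3$ | $O_4$ |
|---|---|---|---|---|
| $\pi_N$ | 5/3 | 1 | 0 | 0 |
| $\pi_\Sigma$ | 2/3 | 1 | 1/6 | 1/2 |
| $\pi_\Xi$ | −1/3 | 1 | 1/3 | −1 |
| $\pi_{\Sigma\Lambda}$ | 1 | 0 | 1/2 | 1/2 |
| $K_{\Lambda p}$ | 1 | 1 | 0 | 0 |
| $K_{\Sigma n}$ | −1/3 | 1 | 0 | 0 |
| $K_{\Xi\Lambda}$ | 1/3 | 1 | 2/3 | −1/3 |
| $K_{\Xi\Sigma}$ | 5/3 | 1 | 2/3 | 1 |
| $(u+d)_N$ | 1 | 3 | 0 | 0 |
| $(u+d)_\Lambda$ | 0 | 2 | 1 | −1 |
| $(u+d)_\Sigma$ | 4/3 | 2 | 1/3 | 1 |
| $(u+d)_\Xi$ | −1/3 | 1 | 1/3 | −1 |
| $s_N$ | 0 | 0 | 0 | 0 |
| $s_\Lambda$ | 1 | 1 | 0 | 0 |
| $s_\Sigma$ | −1/3 | 1 | 0 | 0 |
| $s_\Xi$ | 4/3 | 2 | 4/3 | 0 |

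**Table II.** The ratio $f_2/f_1$ from measured magnetic moments. Errors on the predictions come from the inputs only. The $\Sigma^-\to n$ measurement is the one quoted in Ref. [4], and the last entry is for $\Xi^0\to\Sigma^+$ [20].

| Mode | Ref. [4] | First order | Eq. (22), no loop | Eq. (22), with loop | Data |
|---|---|---|---|---|---|
| $\Lambda\to p$ | 0.787 | 0.82 | input | input | 0.730(17), lattice [3] |
| $\Sigma^-\to n$ | −1.010 | −0.94 | −0.92(2) | −0.84(2) | −0.96(15) |
| $\Xi^-\to\Lambda$ | −0.093 | 0.05 | 0.01(1) | −0.07(1) | none |
| $\Xi^-\to\Sigma^0$ | 1.725 | 1.90 | 1.72(4) | 2.04(4) | 2.0(9) |
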